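\documentclass[12pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm, amssymb, amsmath, mathrsfs}
\usepackage{microtype}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}

\begin{document}
\title[A short proof of mesoscopic averaging for $2d$ KPZ]{A short proof of mesoscopic averaging for the two-dimensional KPZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

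\begin{abstract}
Tao showed that the average of the subcritical two-dimensional KPZ equation over a mesoscopic disc is asymptotically a deterministic KPZ profile plus a Gaussian variable. We give a short proof of this theorem, for the whole subcritical regime, all averaging scales and all bounded initial data. It assumes neither the pointwise limit theorem of Caravenna, Sun and Zygouras nor their negative moment bounds. The main step is one application of It\^o's formula to a logarithmic potential.
\end{abstract}

\maketitle

\section{Introduction and Main result}
\subsection{Main Result}
Let $\xi$ be a space-time white noise on $[0,\infty)\times\R^2$ and let $\phi\in C_c^\infty(\R^2)$ be a symmetric probability density. Put $\phi^\eps(x)=\eps^{-2}\phi(x/\eps)$, and let $\xi_\eps=\phi^\eps*\xi$ be the noise smoothed in space. This note concerns the mollified KPZ equation
\begin{equation}\label{eq:kpz}
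\partial_t h^\eps=\frac12\Delta h^\eps+\frac12|\nabla h^\eps|^2+\beta_\eps\xi_\eps-C_\eps,\qquad h^\eps(0,\cdot)=h_0,
\end{equation}
where $\beta_\eps=\beta/\sqrt{\log\eps^{-1}}$ and $C_\eps=\frac12\beta_\eps^2\eps^{-2}\|\phi\|_{L^2}^2$, and its noiseless counterpart
\begin{equation}\label{eq:det}
\partial_t\bar h=\frac12\Delta\bar h+\frac12|\nabla\bar h|^2,\qquad \bar h(0,\cdot)=h_0.
\end{equation}
As usual, both are solved by the Hopf--Cole transformation: $e^{h^\eps}$ is the It\^o solution of $\partial_tu=\frac12\Delta u+\beta_\eps u\,\xi_\eps$ started from $e^{h_0}$, and $e^{\bar h}$ is the heat flow of $e^{h_0}$.

Our purpose is to give a short proof of the following theorem of Tao \cite[Theorem~1.1]{Tao}.

\begin{theorem}\label{thm:main}
Suppose that $0<\beta<\sqrt{2\pi}$ and that $h_0$ is bounded and measurable. For $\gamma\in[0,1]$, set
\[
r_\eps=\eps^{1-\gamma},\qquad \sigma_\gamma^2=\log\frac{2\pi-\beta^2\gamma}{2\pi-\beta^2}.
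\]
Then for all $t>0$ and $x\in\R^2$, as $\eps\to0$,
\[
\frac{1}{|B(x,r_\eps)|}\int_{B(x,r_\eps)}h^\eps(t,y)\,\dd y
\xrightarrow{d}\mathcal N(0,\sigma_\gamma^2)-\frac12\log\frac{2\pi}{2\pi-\beta^2}+\bar h_\gamma(t,x).
\]
Here $\bar h_\gamma(t,x)=\bar h(t,x)$ for $\gamma<1$, while $\bar h_1(t,x)$ is the average of $\bar h(t,\cdot)$ over the disc $B(x,1)$, and $\mathcal N(0,0)$ means $0$.
\end{theorem}

Note that the height shift equals $-\sigma_0^2/2$. The statement in \cite{Tao} also asks that $h_0$ be Lipschitz, which we will not need. The microscopic ($\gamma=0$), mesoscopic ($0<\gamma<1$) and macroscopic ($\gamma=1$) cases are covered by the same argument.

Beyond textbook probability and stochastic calculus, we quote two facts: the Feynman--Kac formula \eqref{eq:fk} and Nelson's hypercontractive inequality \eqref{eq:nelson}. Every estimate on the equation is proved below.

\subsection{Context}
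Theorem~\ref{thm:main} is the planar counterpart of a result of Chatterjee \cite{Cha} on directed polymers in dimensions $d\ge3$. The proof in \cite{Tao} has three substantial inputs. These are the multi-point limit theorem of Caravenna, Sun and Zygouras \cite{CSZ17}, obtained by a multi-scale analysis of chaos expansions; the negative moment bounds of \cite{CSZ20}, obtained from a concentration inequality; and a bound on point-to-point partition functions from \cite{NN}. The initial condition is then handled by estimating the conditional mean and variance of a ratio of partition functions.

The first two inputs have other proofs. For the lattice polymer, the one-point limit was reproved by Caravenna and Cottini \cite{CC} and by Cosco and Donadini \cite{CD}. The latter proof is the simplest that we know of, and the closest to ours. It approximates the partition function by a product of independent factors attached to exponentially growing time windows. It then expands the logarithm of each factor, and applies a central limit theorem to the linear terms and a law of large numbers to the quadratic ones. Multi-point limits also follow from the theory of the nonlinear stochastic heat equation due to Dunlap and Gu \cite{DGu} and Dunlap and Graham \cite{DGr}, who describe them by diffusions in logarithmic time; \cite{DGr} allows bounded initial data. Negative moments for lattice polymers have recently been derived from a Gaussian convexity theorem of Chen, see \cite{LX} and \cite[Proposition~2.4]{CNZ}.

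What we contribute is a shorter route. A single It\^o computation (Lemma~\ref{le:key}) gives the \emph{conditional} covariances of the partition functions, on all time scales and for equal and distinct starting points at once. It takes the place of both the sharp series asymptotics and the factorization step of \cite{CD}. As a result we need no chaos expansion, no Brownian bridge, no ratio of partition functions and no concentration inequality.

Several ideas are borrowed. The logarithmic time scale goes back to \cite{CSZ17}, as does the observation that the initial condition decouples from the noise. The martingale viewpoint on that scale is that of \cite{DGu,DGr}. Hypercontractivity was applied to this model in \cite{CSZ20}; we use it for a Lyapunov condition as in \cite{CD}, and through Mehler's formula as in \cite{Tao}. Lindeberg's replacement method was applied to time blocks, at criticality, by Tsai \cite{Tsai}. Applying It\^o's formula to a potential is a classical way to study additive functionals, and the unconditional limit \eqref{eq:second} is a form of the Kallianpur--Robbins law \cite{KR}. The proof of Lemma~\ref{le:log} is a version of the classical passage from a reverse H\"older inequality to BMO, see \cite{Kaz}; stopping times were used to obtain negative moments of polymers by Junk \cite{Junk}.

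\subsection{Sketch of proof}
Fix $t$, $x$ and $\gamma$. We write $\E$ for expectation over the noise and $\EE_y$ for expectation over a standard planar Brownian motion $B$ started at $y$. For $0\le s\le t$, let
\[
\Psi_s(B)=\exp\Big\{\beta_\eps\int_0^s\!\!\int_{\R^2}\phi^\eps(B_r-z)\,\xi(\dd r,\dd z)-C_\eps s\Big\},
\qquad Z_s(y)=\EE_y[\Psi_s(B)].
\]
We reverse the noise in \eqref{eq:kpz} on the time interval $[0,t]$, which does not change its law. The Feynman--Kac formula (\cite{BC}; see \cite[Section~5]{CSZ20} for the plane) then reads
\begin{equation}\label{eq:fk}
e^{h^\eps(t,y)}=\EE_y\big[e^{h_0(B_t)}\Psi_t(B)\big],\qquad e^{\bar h(t,y)}=\EE_y\big[e^{h_0(B_t)}\big].
\end{equation}
The partition function $Z_s(y)$ is a positive martingale of mean one for the augmented filtration $(\F_s)$ of $\xi$. We will observe it at the times
\[
t_a=\eps^{2(1-a)}t,\quad 0\le a\le1,\qquad\text{and we put}\qquad b=\frac{\beta^2}{2\pi}\in(0,1).
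\]

The main point is that, for $y$ and $y'$ at distance of order $\eps^{1-\zeta}$, the process
\[
a\longmapsto\big(1-b(a\vee\zeta)\big)\,Z_{t_a}(y)Z_{t_a}(y')
\]
is asymptotically a martingale too. The increments of the partition functions thus have, in the limit, the conditional means and covariances of correlated geometric Brownian motions. Lindeberg's method turns this into a joint log-normal limit at finitely many points. A second moment computation shows that the initial condition only contributes the factor $e^{\bar h(t,y)}$. Finally, the average over a disc is close to an average over finitely many random points, because $\log Z_t(y)$ is bounded in $L^2$.

\section{Moment bounds}
Fix $q\in(1,2]$ with $qb<1$, and let $p=1+q\in(2,3]$. Throughout, $\eps$ is sufficiently small and all limits are taken as $\eps\to0$ unless we say otherwise. Constants may depend on $\beta$, $q$, $\phi$, $t$ and $\|h_0\|_\infty$. We write $\|\cdot\|_2$ and $\|\cdot\|_p$ for norms with respect to $\E$.

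\subsection{Second moments}
Let $\EE_{y,y'}$ be the expectation over independent Brownian motions $B,B'$ started at $y,y'$, and let $(\G_s)$ be their joint filtration. Set
\[
V=\phi*\phi,\qquad D=B-B',\qquad \ell_s=\beta_\eps^2\int_0^s\eps^{-2}V(D_r/\eps)\,\dd r .
\]
For fixed paths, a Gaussian integration gives $\E[\Psi_s(B)\Psi_s(B')]=e^{\ell_s}$. In particular, $\E[Z_s(y)^2]=\EE_{y,y}[e^{\ell_s}]$, which does not depend on $y$. Integrating only over the noise after time $s$, we get for $s\le s'\le t$
\begin{equation}\label{eq:replica}
\E\big[Z_{s'}(y)Z_{s'}(y')\,\big|\,\F_s\big]
=\EE_{y,y'}\Big[\Psi_s(B)\Psi_s(B')\,\EE_{y,y'}\big[e^{\ell_{s'}-\ell_s}\,\big|\,\G_s\big]\Big].
\end{equation}

\begin{lemma}\label{le:exp}
There is a constant $K$ such that $\EE_{y,y'}[e^{q\ell_t}]\le K$ for all $y,y'\in\R^2$.
\end{lemma}

\begin{proof}
This is Khas'minskii's standard argument. The density of $D_r$ is at most $1/(4\pi r)$, and $\int V=1$. Hence, for all starting points,
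\[
\EE_{y,y'}[\ell_t]\le\beta_\eps^2\Big(t\|V\|_\infty+\int_{\eps^2t}^t\frac{\dd r}{4\pi r}\Big)=b+\beta_\eps^2t\|V\|_\infty=:\kappa_\eps .
\]
Ordering the $n$ time variables in $\ell_t^n$ and using the Markov property, we obtain $\EE_{y,y'}[\ell_t^n]\le n!\,\kappa_\eps^n$. Since $q\kappa_\eps\to qb<1$, summing the exponential series proves the claim.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{le:key}
Fix $v,v'\in\R^2$ and let $y=x+r_\eps v$, $y'=x+r_\eps v'$. Put $\zeta=0$ if $v=v'$ and $\zeta=\gamma$ otherwise, and let $\theta(a)=1-b(a\vee\zeta)$. For $0\le a\le a'\le1$,
\begin{equation}\label{eq:key}
\E\Big|\,\E\big[Z_{t_{a'}}(y)Z_{t_{a'}}(y')\,\big|\,\F_{t_a}\big]-\frac{\theta(a)}{\theta(a')}\,Z_{t_a}(y)Z_{t_a}(y')\Big|\to0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:second}
\E\big[Z_{t_a}(y)^2\big]\to\frac1{1-ba}.
\end{equation}
\end{lemma}

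\begin{proof}
Let $G=\frac1{2\pi}\log|\cdot|*V$ be the logarithmic potential of $V$. Since $V$ is a smooth, compactly supported probability density, $G$ is smooth, $\Delta G=V$, and both $\nabla G(z)$ and $G(z)-\frac1{2\pi}\log(1+|z|)$ are bounded. Define
\begin{equation}\label{eq:psi}
\psi(z)=1-\beta_\eps^2G(z/\eps)=1-b\,\frac{\log(1+|z|/\eps)}{\log\eps^{-1}}+O(\beta_\eps^2).
\end{equation}
The process $D$ has generator $\Delta$, and $\Delta\psi(D_s)\,\dd s=-\dd\ell_s$. By It\^o's formula,
\[
e^{\ell_s}\psi(D_s)=N_s+\int_0^s\big(\psi(D_r)-1\big)e^{\ell_r}\,\dd\ell_r,
\qquad N_s:=\psi(D_0)+\int_0^se^{\ell_r}\nabla\psi(D_r)\cdot\dd D_r .
\]
For fixed $\eps$ the last integrand is bounded on $[0,t]$, so $N$ is a $(\G_s)$-martingale. The functional $\ell$ increases only when $D_r/\eps$ lies in the support of $V$, and there $|\psi(D_r)-1|\le C\beta_\eps^2$. Therefore
\begin{equation}\label{eq:almost}
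\big|e^{\ell_s}\psi(D_s)-N_s\big|\le C\beta_\eps^2e^{\ell_s}.
\end{equation}

Next, $D_{t_a}/\eps$ has the law of $W_\eps=\eps^{-\gamma}(v-v')+\eps^{-a}\sqrt{2t}\,\eta$, where $\eta$ is a standard Gaussian vector. The ratio $\log(1+|W_\eps|)/\log\eps^{-1}$ tends to $a\vee\zeta$ almost surely, and it is dominated by $1+\log(1+|v-v'|+\sqrt{2t}\,|\eta|)$. By \eqref{eq:psi}, all moments of $|\psi(D_{t_a})-\theta(a)|$ tend to zero. H\"older's inequality, Lemma~\ref{le:exp} and \eqref{eq:almost} now give
\begin{equation}\label{eq:mart}
\EE_{y,y'}\big|\theta(a)e^{\ell_{t_a}}-N_{t_a}\big|\to0\qquad\text{for each }a\in[0,1].
\end{equation}

It remains to transfer this to the partition functions. Write $s=t_a$, $s'=t_{a'}$ and
\[
\delta=\EE_{y,y'}\big[e^{\ell_{s'}-\ell_s}\,\big|\,\G_s\big]-\theta(a)/\theta(a'),
\]
which depends on the paths but not on the noise. By \eqref{eq:replica}, the left side of \eqref{eq:key} equals
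\[
\E\big|\EE_{y,y'}[\Psi_s(B)\Psi_s(B')\,\delta]\big|\le\EE_{y,y'}\big[e^{\ell_s}|\delta|\big].
\]
This tends to zero by \eqref{eq:mart}, because $\theta(a')>0$ and the martingale property of $N$ gives
\[
\theta(a')e^{\ell_s}\delta=\EE_{y,y'}\big[\theta(a')e^{\ell_{s'}}-N_{s'}\,\big|\,\G_s\big]-\big(\theta(a)e^{\ell_s}-N_s\big).
\]

Finally, $0\le\ell_{t_0}\le\beta_\eps^2t\|V\|_\infty$, so $\E[Z_{t_0}(y)^2]\to1$. Applying \eqref{eq:key} with $v=v'$ to the pair of exponents $0\le a$ yields \eqref{eq:second}.
\end{proof}

\subsection{Higher moments}
Let $\xi'$ be an independent copy of $\xi$, with expectation $\E'$. For a square integrable functional $F$ of the noise, set $TF(\xi)=\E'F\big(q^{-1/2}\xi+(1-q^{-1})^{1/2}\xi'\big)$. Nelson's inequality (\cite{Nel}; see \cite[Section~1.4]{Nua}) states that, with $p=1+q$,
\begin{equation}\label{eq:nelson}
\|TF\|_{p}\le\|F\|_2 .
\end{equation}

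\begin{lemma}\label{le:higher}
For all $s\le t$ and $y\in\R^2$ we have $\|Z_s(y)\|_p^2\le K$. For $0\le a\le a'\le1$,
\[
\limsup_{\eps\to0}\,\sup_y\big\|Z_{t_{a'}}(y)-Z_{t_a}(y)\big\|_p^2\le\frac{a'-a}{(1-qb)^2}.
\]
\end{lemma}

\begin{proof}
Let $\tilde Z$ be the partition function with $\beta$ replaced by $\sqrt q\,\beta$, which is still subcritical. Integrating out $\xi'$ for each fixed path shows that $T\tilde Z_s(y)=Z_s(y)$. Hence $\|Z_s(y)\|_p^2\le\E[\tilde Z_s(y)^2]=\EE_{y,y}[e^{q\ell_s}]\le K$. Similarly, by the martingale property and \eqref{eq:second} for $\tilde Z$,
\[
\big\|Z_{t_{a'}}(y)-Z_{t_a}(y)\big\|_p^2\le\E\big[\tilde Z_{t_{a'}}(y)^2\big]-\E\big[\tilde Z_{t_a}(y)^2\big]\to\frac1{1-qba'}-\frac1{1-qba}.\qedhere
\]
\end{proof}

\subsection{Logarithmic moments}
Lemma~\ref{le:exp} also controls the lower tail: each time the martingale halves, it has a fixed chance of never halving again.

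\begin{lemma}\label{le:log}
There is a constant $C$ such that $\|\log Z_t(y)\|_2\le C$ for all $y\in\R^2$.
\end{lemma}

\begin{proof}
We drop $y$ from the notation. By \eqref{eq:replica}, the Markov property and Lemma~\ref{le:exp},
\[
\E[Z_t^2\,|\,\F_s]\le KZ_s^2,\qquad 0\le s\le t.
\]
The filtration $(\F_s)$ is generated by countably many independent Brownian motions, so both sides have continuous versions. The inequality therefore holds at stopping times as well.

For $n\ge0$, let $A_n$ be the event that $Z$ hits $2^{-n}$ during $[0,t]$. By continuity, these events decrease and $\{Z_t\le2^{-n}\}\subset A_n$. Optional stopping at the hitting time gives
\[
\E[Z_t;A_n]=2^{-n}\Prob(A_n),\qquad\E[Z_t^2;A_n]\le K4^{-n}\Prob(A_n).
\]
Using the first relation for $n$ and $n+1$, and then the Cauchy--Schwarz inequality,
\[
2^{-n-1}\Prob(A_n)\le\E[Z_t;A_n\setminus A_{n+1}]\le\big(K4^{-n}\,\Prob(A_n)\,\Prob(A_n\setminus A_{n+1})\big)^{1/2}.
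\]
Thus $\Prob(A_n\setminus A_{n+1})\ge\Prob(A_n)/(4K)$, and so $\Prob(Z_t\le2^{-n})\le(1-\frac1{4K})^n$. This bounds the negative part of $\log Z_t$ in $L^2$. The positive part is at most $Z_t$, and $\E[Z_t^2]\le K$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
The theorem follows from Lemma~\ref{le:log} and two propositions, which are proved afterwards.

\begin{proposition}\label{pr:data}
We have $\sup_{y}\big\|e^{h^\eps(t,y)}-e^{\bar h(t,y)}Z_t(y)\big\|_2\to0$.
\end{proposition}

\begin{proposition}\label{pr:points}
Let $v_1,\dots,v_m\in\R^2$ be distinct. Then
\[
\big(Z_t(x+r_\eps v_i)\big)_{i\le m}\xrightarrow{d}\big(e^{Y_i-\sigma_0^2/2}\big)_{i\le m},
\]
where $Y$ is a centered Gaussian vector with $\E[Y_i^2]=\sigma_0^2$ and $\E[Y_iY_j]=\sigma_\gamma^2$ for $i\ne j$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H_\eps(v)=h^\eps(t,x+r_\eps v)-\bar h(t,x+r_\eps v)$, and let $I_\eps$ be the average of $H_\eps$ over the unit disc. Since $\bar h(t,\cdot)$ is continuous, its average over $B(x,r_\eps)$ tends to $\bar h_\gamma(t,x)$. So we must show that $I_\eps\xrightarrow{d}\mathcal N(-\sigma_0^2/2,\sigma_\gamma^2)$.

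By \eqref{eq:fk}, $|H_\eps(v)-\log Z_t(x+r_\eps v)|\le2\|h_0\|_\infty$, so Lemma~\ref{le:log} gives $\E[H_\eps(v)^2]\le C$. Let $U_1,\dots,U_m$ be independent uniform points of the unit disc, independent of the noise, and let $I_{\eps,m}=\frac1m\sum_{j}H_\eps(U_j)$. Given the noise, the summands are independent with mean $I_\eps$. Hence, with $\E$ now averaging over the points too,
\begin{equation}\label{eq:sample}
\E\big[(I_{\eps,m}-I_\eps)^2\big]\le C/m .
\end{equation}

Since $\bar h$ is bounded, the two propositions and the continuous mapping theorem show that $(H_\eps(v_j))_{j\le m}\xrightarrow{d}(Y_j-\sigma_0^2/2)_{j\le m}$ for any distinct $v_1,\dots,v_m$. The $U_j$ are almost surely distinct. Conditioning on them and using dominated convergence, we get for $\lambda\in\R$
\[
\E\big[e^{\mathrm i\lambda I_{\eps,m}}\big]\to\exp\Big\{-\frac{\mathrm i\lambda\sigma_0^2}2-\frac{\lambda^2}2\Big(\sigma_\gamma^2+\frac{\sigma_0^2-\sigma_\gamma^2}m\Big)\Big\}.
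\]
By \eqref{eq:sample}, the left side is within $C|\lambda|m^{-1/2}$ of $\E[e^{\mathrm i\lambda I_\eps}]$, uniformly in $\eps$. Letting $m\to\infty$ completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:data}}
Let $\bar u=e^{\bar h}$ and $g=e^{h_0}-\bar u(t,y)$, so that $|g|\le C$. Fix $a<1$ and put $s=t_a$, which tends to zero. By \eqref{eq:fk}, the square of the norm in question is
\begin{equation}\label{eq:split}
\EE_{y,y}\big[e^{\ell_t}g(B_t)g(B_t')\big]\le C\,\EE_{y,y}\big[e^{\ell_t}-e^{\ell_s}\big]+\EE_{y,y}\big[e^{\ell_s}g(B_t)g(B_t')\big].
\end{equation}
Given $\G_s$, the variables $g(B_t)$ and $g(B'_t)$ are independent. Being the heat flow of a bounded function, $\bar u$ has bounded first derivatives on $[t/2,t]\times\R^2$. So once $s\le t/2$,
\[
\big|\EE_{y,y}[g(B_t)\,|\,\G_s]\big|=|\bar u(t-s,B_s)-\bar u(t,y)|\le C\big(s+|B_s-y|\big).
\]
By H\"older's inequality and Lemma~\ref{le:exp}, the last term of \eqref{eq:split} is at most $C\sqrt s$, uniformly in $y$. The other term on the right does not depend on $y$, and by \eqref{eq:second} it tends to $C\big(\frac1{1-b}-\frac1{1-ba}\big)$. Now let $a\uparrow1$. \qed

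\subsection{Proof of Proposition~\ref{pr:points}}
We cut $[0,1]$ into $n$ equal intervals and replace the corresponding increments of the martingale, one at a time, by log-normal ones. Vectors are multiplied coordinatewise, and $\mathbf 1=(1,\dots,1)$. Fix $f\in C_c^\infty(\R^m)$. Constants may now depend on $m$ and $f$, but not on $n$. For $0\le k\le n$, let
\[
X_k=\big(Z_{t_{k/n}}(x+r_\eps v_i)\big)_{i\le m}.
\]
Thus $X_n$ is the vector in the proposition, and $X_0\to\mathbf 1$ in $L^2$ by \eqref{eq:second}.

We first construct the log-normal increments. Put $\zeta_{ii}=0$, and $\zeta_{ij}=\gamma$ for $i\neq j$. For $1\le k\le n$, let
\[
\Sigma_k^{ij}=\log\frac{1-b(\frac{k-1}n\vee\zeta_{ij})}{1-b(\frac kn\vee\zeta_{ij})}
=\int_{(k-1)/n}^{k/n}\frac{b}{1-ba}\,1_{\{a>\zeta_{ij}\}}\,\dd a .
\]
For $a>0$, the matrix $(1_{\{a>\zeta_{ij}\}})_{i,j}$ is either the identity or the all-ones matrix. Hence $\Sigma_k$ is a covariance matrix, with entries at most $C/n$, and $\Sigma_1+\dots+\Sigma_n$ is the covariance matrix of $Y$. Take $\eta_k\sim\mathcal N(0,\Sigma_k)$, independent of each other and of the noise, and set $R_k^i=\exp(\eta_k^i-\Sigma_k^{ii}/2)$. Then $R_1\cdots R_n$ has the claimed limit law for every $n$, and
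\begin{equation}\label{eq:R}
\E[R_k^i]=1,\qquad\E[R_k^iR_k^j]=e^{\Sigma_k^{ij}},\qquad\E|R_k^i-1|^p\le Cn^{-p/2}.
\end{equation}

Define $f_k(z)=\E f(zR_{k+1}\cdots R_n)$, with $f_n=f$. Since $f_{k-1}(z)=\E f_k(zR_k)$,
\begin{equation}\label{eq:tele}
\E f(X_n)-\E f_0(X_0)=\sum_{k=1}^n\E\big[f_k(X_k)-f_k(X_{k-1}R_k)\big].
\end{equation}
The coordinates of $R_{k+1}\cdots R_n$ have third moments at most $e^{3\sigma_0^2}$, so the derivatives of $f_k$ up to order three are bounded by $C$. As $2<p\le3$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\Big|f_k(z+w)-f_k(z)-\nabla f_k(z)\cdot w-\tfrac12\,w\cdot\nabla^2f_k(z)w\Big|\le C\big(|w|^2\wedge|w|^3\big)\le C|w|^p .
\end{equation}

In the $k$th term of \eqref{eq:tele}, apply \eqref{eq:taylor} at $z=X_{k-1}$ to the two increments
\[
w=X_k-X_{k-1},\qquad\hat w=X_{k-1}(R_k-\mathbf 1).
\]
Both are centered given $\F:=\F_{t_{(k-1)/n}}$, so the linear terms have mean zero. For the quadratic terms, \eqref{eq:R} gives
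\[
\E\big[w^iw^j-\hat w^i\hat w^j\,\big|\,\F\big]=\E\big[X_k^iX_k^j\,\big|\,\F\big]-e^{\Sigma_k^{ij}}X_{k-1}^iX_{k-1}^j,
\]
which tends to zero in $L^1$ by \eqref{eq:key}. Since $\nabla^2f_k(X_{k-1})$ is bounded and $\F$-measurable, the means of the quadratic terms cancel in the limit. For the remainders, Lemma~\ref{le:higher}, \eqref{eq:R} and the independence of $R_k$ and $X_{k-1}$ give
\[
\limsup_{\eps\to0}\E\big[|w|^p+|\hat w|^p\big]\le Cn^{-p/2}.
\]
Finally, $\E f_0(X_0)\to f_0(\mathbf 1)=\E f(R_1\cdots R_n)$. Summing over $k$ in \eqref{eq:tele}, we obtain
\[
\limsup_{\eps\to0}\Big|\E f\Big(\big(Z_t(x+r_\eps v_i)\big)_{i\le m}\Big)-\E f\Big(\big(e^{Y_i-\sigma_0^2/2}\big)_{i\le m}\Big)\Big|\le Cn^{1-p/2}.
\]
The left side does not depend on $n$, and $p>2$, so it is zero. \qed

\end{document}
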